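\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Random walks and a universal chainable continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuum obtained by repeatedly refining a chain along independent simple random walks. Contrary to a hypothesis of Bing, it is almost surely not the pseudoarc, however the walks are stopped. If the walks are long enough, its homeomorphism type is nevertheless deterministic. We characterize this continuum by two topological properties, and we show that it is indecomposable and contains every chainable continuum. The same continuum is produced by other long walks and by long reflected Brownian motions.
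\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the continuum that results when a chain is refined infinitely many times along long random walks. (Section~\ref{S:def} explains the topological terms.)
Bing \cite{B51} proved that the pseudoarc is the typical continuum in the sense of Baire category. Later he suggested \cite{B} that it should also arise from a nested sequence of chains, each running through its predecessor in the manner of a random walk.
Kiss and Solecki \cite{KS}, whose account of the problem we follow, proposed precise models. Their main model is an inverse limit of two-sided Brownian motions. They proved that it is indecomposable and asked for its homeomorphism type. They also set up a discrete model based on random walks and showed that it yields a continuum.
Casse and Curien \cite{CC} then proved that the Brownian model is not the pseudoarc.
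As far as we know, Bing's question has not been settled for random walks, and the limit has not been identified in any model of this kind.
We show that long random walks do single out one continuum, as Bing expected, but that it is not the pseudoarc.

The model is as follows. A chain with $k_n$ links is represented by the interval $I_n=[0,k_n]$. We cut each link in half and run a simple random walk with steps $\pm1/2$ in $I_n$, reflected at both ends, for $k_{n+1}$ steps. Its trajectory is a function $f_n\colon I_{n+1}\to I_n$, which tells how the next chain runs through the present one. The random continuum is the inverse limit $K$ of the sequence
\[
I_1\xleftarrow{\;f_1\;} I_2\xleftarrow{\;f_2\;} I_3\xleftarrow{\;f_3\;}\cdots .
\]
The number $k_{n+1}$ may depend on the first $n$ walks in any way, provided that all but finitely many $f_n$ are onto. Stopping each walk as soon as it is onto gives the discrete model of \cite{KS}; see Section~\ref{Su:KS}.

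In Theorem~\ref{T:top}, we show that there is exactly one continuum $U$ which retracts onto arcs by maps arbitrarily close to the identity, and in which every path is a uniform limit of injective paths. This continuum is chainable and indecomposable, and it contains a copy of every chainable continuum. Moreover, every map from a proper closed subset of $U$ into $U$ can be approximated by homeomorphisms of $U$.

In Theorem~\ref{T:walk}, we show that, with probability $1$,
\[
K\hbox{ is homeomorphic to }U\quad\hbox{whenever }k_{n+1}\geq e^{7k_n}\hbox{ for infinitely many }n.
\]
This is an analogue, for continua, of the theorem of Erd\H{o}s and R\'enyi \cite{ER} that the countable random graph is almost surely unique.
Theorem~\ref{T:walk} also covers all other choices of $(k_n)$. The continuum $K$ is never the pseudoarc, and there is a sharp dichotomy: $K$ contains all chainable continua if $2^{-n}\log k_n\to\infty$, and it contains no pseudoarc otherwise.
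In Theorem~\ref{T:inv}, we show that the limit $U$ does not depend on the law of the steps. Lazy walks, biased walks and reflected Brownian motions all produce $U$ when they are run long enough.

The first universal chainable continuum was constructed by Schori \cite{S}. Continua with small retractions onto arcs are considered in \cite{MP}. Our uniqueness proof is an approximate back-and-forth argument in the tradition of \cite{M,IS,BK}, carried out for right-invertible maps; such maps were used in \cite{KK} for the Lelek fan and the Poulsen simplex. The idea of selecting, among the many preimages of an interval, one on which the trajectory has a prescribed shape comes from \cite{CC}.

\section{Basic definitions}\label{S:def}

We write $\N=\{1,2,\dots\}$ and $I=[0,1]$. Logarithms are natural. An {\bf interval} is a compact interval $J\subseteq\R$, and $|J|$ is its length. A {\bf map} is a continuous function, and $fg$ stands for $f\circ g$. The uniform distance between two maps is denoted by $d(f,g)$, or by $\|f-g\|$ if they are real valued. A {\bf path} is a map with domain $I$. An {\bf arc} is a space homeomorphic to $I$.

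A map $p\colon X\to J$ into a non-degenerate interval is {\bf split} if it has a {\bf section}, that is, a map $s\colon J\to X$ with $ps=\id$. In this case, $s$ is an embedding and $sp$ is a retraction of $X$ onto an arc. Every retraction onto an arc has this form with $J=I$. We use Tietze's theorem in the following form.
\begin{enumerate}
\item[(T)] Let $F$ be a closed subset of a metric space $X$. If $p\colon X\to J$ and $q\colon F\to J$ are maps with $\|q-p\res F\|\leq\eta$, then $q$ extends to a map $p'\colon X\to J$ with $\|p'-p\|\leq\eta$.
\end{enumerate}

A {\bf continuum} is a non-empty metric space that is compact and connected. A map is an {\bf $\eps$-map} if all its fibers have diameter less than $\eps$. By compactness, for each $\eps$-map $p\colon X\to\R$ on a continuum, there is $\eta>0$ such that $|p(x)-p(y)|\leq\eta$ implies $d(x,y)<\eps$. A continuum is {\bf chainable} if it has an $\eps$-map into $I$ for every $\eps>0$. It is {\bf indecomposable} if it is not the union of two proper subcontinua. The {\bf pseudoarc} is the unique non-degenerate chainable continuum all of whose subcontinua are indecomposable \cite{B51}; in particular, it contains no arc. We need two standard facts about a chainable continuum \cite[Chapter 12]{N}: the intersection of two subcontinua is connected, and the image of a non-constant path is an arc.

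For intervals $I_n$ and maps $f_n\colon I_{n+1}\to I_n$, the {\bf inverse limit}
\[
\varprojlim\,(I_n,f_n)=\Bigl\{(x_n)\in\prod_n I_n \Bigm| f_n(x_{n+1})=x_n\hbox{ for all }n\Bigr\}
\]
is a chainable continuum. We denote the $n$-th coordinate map by $\pi_n$, and we put $f_{j,n}=f_j\cdots f_{n-1}$ for $j<n$ and $f_{n,n}=\id$. For each $\eps>0$, $\pi_n$ is an $\eps$-map for all large $n$. Deleting finitely many initial coordinates is a homeomorphism. Each closed subset $L$ of the limit is the inverse limit of the sets $\pi_n(L)$. For these facts, see \cite[Chapter 2]{N}.

By a {\bf random walk} we mean the simple symmetric random walk on $\Z$, started at $0$ and extended to $[0,\infty)$ by linear interpolation. Recall that such a walk, when started at an integer $z$ between integers $a$ and $b$, hits $\{a,b\}$ in expected time $(z-a)(b-z)$. For $k\in\N$, let
\[
\Lambda_k(x)=\dist(x,2k\Z).
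\]
This map sends each interval $[ik,(i+1)k]$, $i\in\Z$, isometrically onto $[0,k]$.

\section{The theorems and their proofs}

We call a continuum $X$ {\bf saturated} if
\begin{enumerate}
\item[(S1)] the identity of $X$ is a uniform limit of retractions of $X$ onto arcs, and
\item[(S2)] every path in $X$ is a uniform limit of embeddings of $I$ into $X$.
\end{enumerate}
By (S1), a saturated continuum has a split $\eps$-map onto $I$ for every $\eps>0$. In particular, it is chainable.

\begin{theorem}\label{T:top}
\begin{enumerate}
\item[(i)] Up to homeomorphism, there is exactly one saturated continuum $U$.
\item[(ii)] Every map from a chainable continuum to $U$ is a uniform limit of embeddings. In particular, every chainable continuum embeds in $U$.
\item[(iii)] If $F$ is a proper closed subset of $U$, then every map $F\to U$ is a uniform limit of restrictions of homeomorphisms of $U$.
\item[(iv)] $U$ is indecomposable.
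\end{enumerate}
\end{theorem}

Let $S_1,S_2,\dots$ be independent random walks. Let $(k_n)$ be a sequence of $\N$-valued random variables such that $k_1$ is constant and $k_{n+1}$ is a measurable function of $S_1,\dots,S_n$. Put
\[
I_n=[0,k_n],\qquad f_n(t)=\Lambda_{k_n}\bigl(S_n(t)/2\bigr)\ \hbox{ for }t\in I_{n+1},\qquad K=\varprojlim\,(I_n,f_n).
\]
We call $(k_n)$ a {\bf stopping rule} if, with probability $1$, $f_n$ maps $I_{n+1}$ onto $I_n$ for all large $n$. We do not require $k_{n+1}$ to be a stopping time. Since $f_n$ is $1/2$-Lipschitz, a stopping rule almost surely satisfies $k_{n+1}\geq 2k_n$ for large $n$.

The $n$-th reflected walk reaches $k_n$ in expected time $4k_n^2$. So, by Markov's inequality and the Borel--Cantelli lemma, every deterministic sequence with $k_1\geq2$ and $k_{n+1}\geq k_n^3$ is a stopping rule.

\begin{theorem}\label{T:walk}
For every stopping rule, with probability $1$, the limit
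\[
\lambda=\lim_n 2^{-n}\log k_n\in(0,\infty]
\]
exists and the following statements hold.
\begin{enumerate}
\item[(i)] $K$ contains an arc, so it is not the pseudoarc.
\item[(ii)] If $\lambda<\infty$, then every non-degenerate subcontinuum of $K$ contains an arc, so the pseudoarc does not embed in $K$.
\item[(iii)] If $\lambda=\infty$, then every chainable continuum embeds in $K$.
\item[(iv)] If $k_{n+1}\geq e^{7k_n}$ for infinitely many $n$, then $K$ is homeomorphic to $U$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:inv}
Let $Y^k$, $k\in\N$, be processes such that either
\begin{enumerate}
\item[(a)] each $Y^k$ is a Brownian motion in $[0,k]$ reflected at both ends, or
\item[(b)] each $Y^k$ is the linear interpolation of an irreducible Markov chain on $[0,k]\cap\nu_k^{-1}\Z$ with steps of size at most $1/\nu_k$, where $\nu_k\geq2$ is an integer.
\end{enumerate}
There is a function $\Phi\colon\N\to\N$ with the following property. If $(k_n)$ is a sequence in $\N$ with $k_{n+1}\geq\Phi(k_n)$ for all $n$, and the $f_n$ are independent with $f_n$ distributed as $Y^{k_n}\res[0,k_{n+1}]$, then $\varprojlim\,([0,k_n],f_n)$ is homeomorphic to $U$ with probability $1$.
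\end{theorem}

The proofs use the following notion. A {\bf pattern} is a surjective map $g\colon[0,h']\to[0,h]$, with $h,h'\in\N$ and $g(0)=0$, that has slope $1/2$ or $-1/2$ between any two consecutive integers. Necessarily $h'\geq2h$. The pattern is {\bf straight} if $h'=2h$, that is, if $g(t)=t/2$. A {\bf tower} with {\bf base} $m$ and {\bf top} $n\geq m$ is a sequence of patterns
\[
[0,h_m]\xleftarrow{\;g_m\;}[0,h_{m+1}]\xleftarrow{\;g_{m+1}\;}\cdots\xleftarrow{\;g_{n-1}\;}[0,h_n].
\]
If $n=m$, it consists of a single interval. Infinite towers are defined in the same way, and the {\bf limit} of an infinite tower is its inverse limit. We write $T\res n$ for the part of a tower $T$ up to level $n$.

\begin{proof}[Proof of Theorem~\ref{T:top}]
The theorem will be deduced from four claims, whose proofs come afterwards.

\begin{claim}\label{C:straight}
Let $X$ be a chainable continuum and let $|J|>2\eta>0$. If $p\colon X\to J$ and $s\colon J\to X$ are maps with $\|ps-\id\|\leq\eta$, then there is a split map $p'\colon X\to J$ with $\|p'-p\|\leq4\eta$.
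\end{claim}

\begin{claim}\label{C:factor}
Let $X$ be saturated, let $p\colon X\to I$ be split, and let $\eps,\eta>0$. There are a split $\eps$-map $q\colon X\to I$ and a split map $g\colon I\to I$ with $\|gq-p\|\leq\eta$.
\end{claim}

\begin{claim}\label{C:lift}
Let $X$ be saturated, let $p\colon X\to I$ and $g\colon I\to I$ be split, and let $\eta>0$. There is a split map $q\colon X\to I$ with $\|gq-p\|\leq\eta$.
\end{claim}

\begin{claim}\label{C:tower}
Let $m,k\in\N$, and let $b_j\geq2^{j-m}k$, $j>m$, be real numbers with $2^{-j}b_j\to\infty$. There is an infinite tower with base $m$, with $h_m=k$ and $h_j\leq b_j$ for $j>m$, whose limit $Z$ is saturated and for which $\pi_m\colon Z\to[0,k]$ is split.
\end{claim}

\noindent{\em Proof of (i).} Existence follows from Claim~\ref{C:tower}. For uniqueness, we prove a stronger statement.
\begin{enumerate}
\item[($*$)] If $X,Y$ are saturated, $p\colon X\to I$ and $q\colon Y\to I$ are split, and $\eta>0$, then there is a homeomorphism $H\colon X\to Y$ with $\|qH-p\|\leq\eta$.
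\end{enumerate}
Starting from $(p_1,q_1,\eta_1)=(p,q,\eta)$, we construct split maps $p_n\colon X\to I$, $q_n\colon Y\to I$ and numbers $\eta_n>0$, and we put
\[
G_n=\{(x,y)\in X\times Y\mid |p_n(x)-q_n(y)|\leq\eta_n\}.
\]
Let $n$ be odd. Claim~\ref{C:factor} gives a split $1/n$-map $p_{n+1}$ and a split map $g$ with $\|gp_{n+1}-p_n\|\leq\eta_n/3$. Claim~\ref{C:lift} gives a split map $q_{n+1}$ with $\|gq_{n+1}-q_n\|\leq\eta_n/3$. Choose $\eta_{n+1}$ so small that
\begin{align*}
|u-v|\leq\eta_{n+1}&\ \Longrightarrow\ |g(u)-g(v)|\leq\eta_n/3,\\
|p_{n+1}(x)-p_{n+1}(x')|\leq2\eta_{n+1}&\ \Longrightarrow\ d(x,x')<1/n.
\end{align*}
Then $G_{n+1}\subseteq G_n$, and $(x,y),(x',y)\in G_{n+1}$ implies $d(x,x')<1/n$. For even $n$, exchange the roles of $X$ and $Y$.

Split maps are onto, so each $G_n$ projects onto both $X$ and $Y$. By compactness, so does $G=\bigcap_nG_n$. By construction, each coordinate of a point of $G$ determines the other. Thus the closed set $G$ is the graph of a homeomorphism $H$, and the inclusion $G\subseteq G_1$ gives ($*$).

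\smallskip
\noindent{\em Proof of (ii).} Let $Z$ be a chainable continuum. For $\delta>0$, the $\delta$-maps form an open subset of the complete metric space of all maps $Z\to U$. By the Baire category theorem, it suffices to show that this subset is dense.

Fix $\phi\colon Z\to U$ and $\eps>0$. By (S1), there are maps $p\colon U\to I$ and $s\colon I\to U$ with $d(sp\phi,\phi)<\eps$. Given $\eta>0$, take a $\delta$-map $\xi\colon Z\to I$ so fine that $p\phi$ oscillates by less than $\eta$ on each fiber of $\xi$. By compactness, $I$ has a finite open cover $(V_i)$ such that the same holds on each $\xi^{-1}(V_i)$. Let $(\psi_i)$ be a partition of unity subordinate to this cover. Let $c_i$ be a value of $p\phi$ on $\xi^{-1}(V_i)$, or $0$ if this set is empty. The map $g=\sum_ic_i\psi_i\colon I\to I$ satisfies $\|g\xi-p\phi\|\leq\eta$. So $d(sg\xi,\phi)<\eps$ if $\eta$ is small. By (S2), applied to the path $sg$, there is an embedding $e\colon I\to U$ with $d(e\xi,\phi)<\eps$. The map $e\xi$ is a $\delta$-map.

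\smallskip
\noindent{\em Proof of (iii).} Fix $\phi\colon F\to U$ and $\eps>0$. Take a split $\eps$-map $q\colon U\to I$, and take $\eta>0$ such that $|q(x)-q(y)|\leq\eta$ implies $d(x,y)<\eps$. Applying (S2) to a constant path, we find an arc $A\subseteq U\setminus F$. Let $p\colon U\to I$ be a map that equals $q\phi$ on $F$ and sends $A$ homeomorphically onto $I$. It is split, so ($*$) gives a homeomorphism $H$ of $U$ with $\|qH-p\|\leq\eta$. Then $d(H(x),\phi(x))<\eps$ for all $x\in F$.

\smallskip
\noindent{\em Proof of (iv).} Suppose that $U=A\cup B$ with $A,B$ proper subcontinua. By (S1), some arc meets both open sets $U\setminus A$ and $U\setminus B$. Run along it there and back, and apply (S2). This gives an embedding $e\colon I\to U$ with $e(0),e(1)\in U\setminus B\subseteq A$ and $e(1/2)\notin A$. So $A\cap e(I)$ is disconnected, which is impossible in a chainable continuum.

\smallskip
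We turn to the four claims.

\begin{proof}[Proof of Claim~\ref{C:straight}]
Let $J=[a,b]$. Since $|J|>2\eta$, we have $s(a)\neq s(b)$, so $s(J)$ is an arc. Let $\alpha\colon I\to s(J)$ be an embedding with $\alpha(0)=s(a)$ and $\alpha(1)=s(b)$. The function $\tau(u)=\min s^{-1}(\alpha(u))$ is increasing, by the intermediate value theorem in the arc $s(J)$. Also $|p\alpha(u)-\tau(u)|\leq\eta$. Hence $p\alpha(u)\leq p\alpha(v)+2\eta$ for $u\leq v$, and the non-decreasing map
\[
\mu(v)=\max_{u\leq v}p\alpha(u)
\]
is within $2\eta$ of $p\alpha$. We have $a\leq\mu(0)\leq a+\eta<b-\eta\leq\mu(1)\leq b$. So, composing $\mu$ with the increasing affine bijection $[\mu(0),\mu(1)]\to J$, we get a non-decreasing surjection $I\to J$ within $3\eta$ of $p\alpha$. A small perturbation of it is a homeomorphism $\psi\colon I\to J$ with $\|\psi-p\alpha\|\leq4\eta$. By (T), $\psi\alpha^{-1}$ extends to a map $p'$ with $\|p'-p\|\leq4\eta$, and $\alpha\psi^{-1}$ is a section of $p'$.
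\end{proof}

\begin{proof}[Proof of Claim~\ref{C:factor}]
We may assume that $\eta<1$. By (S1), there is a map $q\colon X\to I$ with a section $e$ such that $d(eq,\id)<\eps/2$ and $\|peq-p\|\leq\eta/5$. Then $q$ is a split $\eps$-map. If $s$ is a section of $p$, then $\|(pe)(qs)-\id\|\leq\eta/5$. By Claim~\ref{C:straight}, there is a split map $g\colon I\to I$ with $\|g-pe\|\leq4\eta/5$. Thus $\|gq-p\|\leq\eta$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{C:lift}]
Let $s$ and $t$ be sections of $p$ and $g$, respectively. The map $tp$ lifts $p$ through $g$, but it need not be split. We will modify it along one arc.

Fix a split map $c\colon I\to I$ that equals $t(0)$ on $[0,1/4]\cup[3/4,1]$. By (S2), applied to the path $sgc$, there is an embedding $e\colon I\to X$ with $\|pe-gc\|<\eta$. Let $\rho\colon X\to I$ be a map with $\rho e=\id$. The open set
\[
V=\{x\in X\mid |p(x)-gc\rho(x)|<\eta\}
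\]
contains $e(I)$. Choose $\delta>0$ such that $V$ contains the $\delta$-neighborhood of $e(I)$, and such that $d(x,y)<\delta$ implies $|\rho(x)-\rho(y)|<1/8$. Let $\xi\colon X\to I$ be a $\delta$-map, write $\xi e(I)=[a,b]$, and put
\[
F=\xi^{-1}([a,b]),\qquad F'=\xi^{-1}\bigl(I\setminus(a,b)\bigr).
\]
These closed sets cover $X$, and $F\subseteq V$.

We check that $c\rho=t(0)$ on $F\cap F'$. If $x\in F\cap F'$, then $\xi(x)=\xi e(u)$ for a point $u$ at which $\xi e$ attains its minimum or its maximum. Suppose that $1/8\leq u\leq7/8$. Then the function $v\mapsto\xi e(v+1/8)-\xi e(v)$ has a zero in $[u-1/8,u]$. So $\rho$ takes two values differing by $1/8$ on one fiber of $\xi$, contrary to the choice of $\delta$. Therefore $u<1/8$ or $u>7/8$. Since $|\rho(x)-u|<1/8$, we get $c\rho(x)=t(0)$.

By (T), there is a map $p'\colon X\to I$ with $p'=gc\rho$ on $F$ and $\|p'-p\|\leq\eta$. Define
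\[
q=c\rho\ \hbox{ on }F,\qquad q=tp'\ \hbox{ on }F'.
\]
On $F\cap F'$, we have $tp'=tgt(0)=t(0)=c\rho$, so $q$ is well defined and continuous. Clearly $gq=p'$. Since $qe=c$ is split, so is $q$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{C:tower}]
All patterns in the tower will satisfy $g_n(t)=t/2$ on $[0,2h_n]$. Then each $\pi_n\colon Z\to[0,h_n]$ has a section $s_n$, given by $\pi_is_n(t)=2^{i-n}t$ for $i\geq n$. The retractions $s_n\pi_n$ preserve the coordinates up to $n$, so (S1) holds.

List in a sequence all pairs $(j,w)$, where $j\geq m$ and $w=(w_0,\dots,w_l)$, $l\geq1$, is a tuple of dyadic rationals in $I$ with $w_i\neq w_{i+1}$. We treat these pairs one after another, at increasing levels, and we use straight patterns at all other levels. To treat $(j,w)$ at level $n$, we need $n\geq j$, and we need the numbers $y_i=2^{n-j}h_jw_i\in[0,h_n]$ to be integers. We then let $g_n$ move monotonically from $0$ to $h_n$, from there to $y_0$, from there to $y_1$, and so on up to $y_l$. This gives
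\[
2^{-n-1}h_{n+1}\leq(l+2)\,2^{-n}h_n.
\]
Straight patterns leave the quantity $2^{-n}h_n$ unchanged. So we can postpone the treatment of $(j,w)$ until the two requirements above are met and $(l+2)2^{-n}h_n\leq2^{-i}b_i$ for all $i>n$. In this way, $h_i\leq b_i$ for all $i>m$.

To verify (S2), let $\gamma$ be a path in $Z$, and let $j\geq m$ and $\eta>0$. Choose $w$ so that the piecewise linear path $\gamma'$ with vertices $\gamma'(i/l)=h_jw_i$ is within $\eta$ of $\pi_j\gamma$. If $(j,w)$ is treated at level $n$, then there is an embedding $u\colon I\to[0,h_{n+1}]$ with $g_nu=2^{n-j}\gamma'$. The embedding $e=s_{n+1}u$ satisfies $\pi_je=\gamma'$. It is as close to $\gamma$ as we wish if $j$ is taken large and then $\eta$ small.
\end{proof}

Theorem~\ref{T:top} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:walk}]
We say that a tower with base $m$ and top $n$ {\bf occurs at} $x$ if there are integers $x_m,\dots,x_n=x$ such that $[x_j,x_j+h_j]\subseteq I_j$ for $m\leq j\leq n$ and
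\[
f_j(x_{j+1}+t)=x_j+g_j(t)\quad\hbox{for }m\leq j<n\hbox{ and }t\in[0,h_{j+1}].
\]
The tower is {\bf $R$-dense} if every point of $I_n$ is within distance $R$ of a point at which it occurs. A tower consisting of the single interval $[0,h_m]$, with $h_m\leq k_m$, is $h_m$-dense.

An infinite tower $T$ {\bf occurs} if there is an infinite sequence $(x_j)_{j\geq m}$ as above. In this case, $(t_j)\mapsto(x_j+t_j)$ defines an embedding of the limit of $T$ into $K$. There are only finitely many choices for each $x_j$. So, by K\"onig's lemma, $T$ occurs as soon as each $T\res n$ occurs somewhere.

All the probability needed is contained in two claims.

\begin{claim}\label{C:mod}
With probability $1$, for all large $n$ and all intervals $J\subseteq I_{n+1}$,
\[
|f_n(J)|^2\leq8\,|J|\log k_{n+1}.
\]
\end{claim}

\begin{claim}\label{C:dense}
With probability $1$, the following holds for all large $n$. Let $T$ be a tower with base at most $n$ and top $n+1$, and let $R$ be a real number with
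\[
4^{h_{n+1}}\leq R\quad\hbox{and}\quad R^2\log^2k_{n+1}\leq k_{n+1}.
\]
If $T\res n$ is $R$-dense, then $T$ is $(R^2\log^2k_{n+1})$-dense.
\end{claim}

Fix an outcome for which both conclusions hold and $f_n$ is onto for all large $n$. Then $k_n\to\infty$, and Claim~\ref{C:mod} gives $k_n^2\leq8k_{n+1}\log k_{n+1}$ for large $n$. Put $R_n=k_n/\log^4k_n$. For large $n$,
\begin{equation}\label{E:R}
R_n^2\log^2k_{n+1}\leq R_{n+1}.
\end{equation}
Indeed, the left side is at most $k_{n+1}^{2/3}\log^2k_{n+1}$ if $k_{n+1}\geq k_n^3$, and it is at most $8\cdot3^8k_{n+1}/\log^5k_{n+1}$ otherwise. By \eqref{E:R}, the sequence $2^{-n}\log R_n$ is eventually positive and non-decreasing. Since $\log R_n/\log k_n\to1$, the limit $\lambda\in(0,\infty]$ exists. For the same reasons, for all large $m$,
\begin{equation}\label{E:growth}
\log k_j\geq\log R_j\geq\tfrac67\,2^{j-m-1}\log k_{m+1}\quad\hbox{for all }j>m.
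\end{equation}

Next we show that, for all large $m$,
\begin{enumerate}
\item[($**$)] every infinite tower $T$ with base $m$, with $h_m\leq k_m$, and with $h_j\leq\frac13\log k_j$ for $j>m$, occurs.
\end{enumerate}
Put $Q_n=k_{n+1}^{1/2}/\log^3k_{n+1}$. For large $n$, \eqref{E:R} says that $R_n\leq Q_n$, and hence
\[
Q_n^2\log^2k_{n+1}=R_{n+1}\leq\min(Q_{n+1},k_{n+1}).
\]
Since $\frac13\log4<\frac12$, we also have $4^{h_{n+1}}\leq k_{n+1}^{(\log 4)/3}\leq Q_n$ for $n\geq m$, if $m$ is large. In particular, $h_m\leq Q_m$, so $T\res m$ is $Q_m$-dense. By Claim~\ref{C:dense} and induction, $T\res n$ is $Q_n$-dense for all $n\geq m$. This proves ($**$).

\smallskip
\noindent{\em Proof of (iii).} If $\lambda=\infty$, then Claim~\ref{C:tower} applies to $k=1$ and $b_j=\frac13\log k_j$ for all large $m$. By ($**$), the resulting tower occurs. So $U$ embeds in $K$, and Theorem~\ref{T:top}(ii) gives the conclusion.

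\smallskip
\noindent{\em Proof of (iv).} Since $\lambda>0$, we have $2^{-n}k_n\to\infty$. So the hypothesis implies $\lambda=\infty$. Consider a large $m$ with $\log k_{m+1}\geq7k_m$. By \eqref{E:growth}, the numbers $b_j=\frac13\log k_j$ satisfy $b_j\geq2^{j-m}k_m$ for $j>m$. Apply Claim~\ref{C:tower} with $k=k_m$. By ($**$), the resulting tower occurs, necessarily with $x_m=0$. Thus $K$ contains a saturated continuum $Z_m$, and $\pi_m\colon K\to I_m$ has a section $s_m$ with values in $Z_m$.

The map $r_m=s_m\pi_m$ is a retraction of $K$ onto an arc, and it preserves the first $m$ coordinates. As $m$ can be arbitrarily large, (S1) follows. If $\gamma$ is a path in $K$, then the paths $r_m\gamma$ converge to $\gamma$. Each of them lies in $Z_m$, so it is a uniform limit of embeddings. This gives (S2). By Theorem~\ref{T:top}(i), $K$ is homeomorphic to $U$.

\smallskip
\noindent{\em Proof of (ii).} Fix $C$ with $\log k_{n+1}\leq C2^n$ for all $n$. Let $L$ be a non-degenerate subcontinuum of $K$. Put $J_n=\pi_n(L)$ and $a_n=2^{-n}|J_n|$. Since $f_n(J_{n+1})=J_n$ and $f_n$ is $1/2$-Lipschitz, the sequence $(a_n)$ is non-decreasing.

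Suppose first that $a=\sup_na_n<\infty$. Let $u_n\colon I\to J_n$ be an affine surjection. For $n\geq j$, the map $f_{j,n}u_n\colon I\to J_j$ is onto and $2^ja$-Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal argument, along some subsequence these maps converge uniformly, for every $j$, to a surjection $v_j\colon I\to J_j$. We have $f_jv_{j+1}=v_j$, so $(v_j)$ is a path with image $L$. Hence $L$ is an arc.

Suppose now that $a_n\to\infty$. By Claim~\ref{C:mod}, $a_{n+1}/(16C)\geq(a_n/(16C))^2$ for large $n$. So there is $\beta>0$ with $|J_n|\geq4\exp(\beta2^n)$ for large $n$. Put $P_n=\exp(\beta2^n-2n)$. For large $n$, we have $C^24^n\leq e^{2n-2}$, and therefore
\[
P_n^2\log^2k_{n+1}\leq P_{n+1}\leq|J_{n+1}|\leq k_{n+1}.
\]
Let $T$ be the infinite tower of straight patterns with base $m$ and $h_j=2^{j-m}$. Its limit is an arc. If $m$ is large, then
\[
4^{h_{n+1}}\leq\exp(\beta2^{n-1})\leq P_n\quad\hbox{for all }n\geq m.
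\]
By Claim~\ref{C:dense} and induction, $T\res n$ is $P_n$-dense for all $n\geq m$. So it occurs at a point $x_n$ within $P_n$ of the midpoint of $J_n$. As $h_n\leq P_n\leq|J_n|/4$, we have $[x_n,x_n+h_n]\subseteq J_n$. Since patterns are onto, $[x_j,x_j+h_j]\subseteq J_j$ for $m\leq j\leq n$. By K\"onig's lemma, $T$ has an occurrence for which these inclusions hold for all $j\geq m$. So $L$ contains an arc.

\smallskip
\noindent{\em Proof of (i).} The continuum $K$ is non-degenerate, because $f_n$ is onto for large $n$. So (i) follows from (ii) and (iii).

\smallskip
Only the two claims are left. In both proofs, we bound the probability of a bad event for each deterministic $\ell\geq n$, and substitute $\ell=k_{n+1}$ at the end. This is allowed because, almost surely, $k_{n+1}\geq n$ for large $n$.

\begin{proof}[Proof of Claim~\ref{C:mod}]
For integers $0\leq a<b\leq\ell$, Hoeffding's inequality gives
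\[
\prob\bigl(|S_n(b)-S_n(a)|^2>10(b-a)\log\ell\bigr)\leq2\ell^{-5}.
\]
There are at most $\ell^2$ pairs $(a,b)$, and $\sum_n\sum_{\ell\geq n}\ell^{-3}<\infty$. So, almost surely, for large $n$, none of these events happens with $\ell=k_{n+1}$. If $|J|\geq1$, then $J$ lies in a subinterval of $I_{n+1}$ with integer endpoints and length at most $3|J|$. Hence $|f_n(J)|^2\leq\frac14|S_n(J)|^2\leq\frac{30}{4}|J|\log k_{n+1}$. If $|J|<1$, use $|f_n(J)|\leq|J|/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{C:dense}]
Condition on $S_1,\dots,S_{n-1}$. This fixes $k_1,\dots,k_n$ and $f_1,\dots,f_{n-1}$, and $S_n$ remains a random walk. Put $W(t)=\Lambda_{k_n}(S_n(t)/2)$ for all $t\geq0$.

Fix integers $\ell,N$ and a tower $T$ with base at most $n$ and top $n+1$. Write $h=h_{n+1}$, and assume that
\begin{equation}\label{E:adm}
4^h\leq N\leq\ell\quad\hbox{and}\quad T\res n\hbox{ is $N$-dense}.
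\end{equation}
Let $D$ be the set of points at which $T\res n$ occurs. Call a time interval $[y,y+h]$, with $y$ an integer, a {\em copy} if $W(y)\in D$ and $W(y+t)=W(y)+g_n(t)$ for $t\in[0,h]$. At integer times, $W$ makes each step $\pm1/2$ that stays in $I_n$ with probability at least $1/2$. So, whenever $W(y)\in D$, the conditional probability that $[y,y+h]$ is a copy is at least $2^{-h}$.

Let $D'=\{z\in\Z\mid\Lambda_{k_n}(z/2)\in D\}$. Every real number is within $2N$ of $D'$, so consecutive points of $D'$ differ by at most $4N$. Hence the expected time for $S_n$ to reach $D'$ from an integer $z$ is at most
\[
\min\bigl(4N^2,\ 4N\dist(z,D')\bigr).
\]
Starting from any position, wait until $S_n$ is in $D'$, observe the next $h$ steps, and repeat until a copy is observed. The expected number of trials is at most $2^h$. After each trial, $S_n$ is within $h$ of $D'$. Since $h2^h\leq N$, the expected total time is at most
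\[
4N^2+2^h(h+4Nh)\leq9N^2.
\]
By Markov's inequality, each block of $18N^2$ steps contains a copy with conditional probability at least $1/2$, given the earlier steps. Put $M=\lfloor\frac14N^2\log^2\ell\rfloor$. For each integer $a\geq0$, we get
\begin{equation}\label{E:nocopy}
\prob\bigl([a,a+M]\hbox{ contains no copy}\bigr)\leq2\cdot2^{-(\log^2\ell)/72}.
\end{equation}

A tower with top $n+1$ is determined by the list of the slopes of its patterns, with the last entry of each pattern marked. This list is a word in four letters, of length $h_{m+1}+\dots+h_{n+1}<2h$. So at most $2\ell^2$ towers satisfy $4^h\leq\ell$. Therefore, the probability that the event in \eqref{E:nocopy} happens for some $T,N$ satisfying \eqref{E:adm} and some $0\leq a<\ell$ is at most
\[
4\ell^4\,2^{-(\log^2\ell)/72}.
\]
This bound does not depend on the conditioning, and it is summable over all pairs $\ell\geq n$. So, almost surely, for large $n$, no such event happens with $\ell=k_{n+1}$.

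Now let $T,R$ be as in the claim, and take $\ell=k_{n+1}$ and $N=\lceil R\rceil\leq2R$. Then \eqref{E:adm} holds, and $1\leq M\leq R^2\log^2\ell\leq\ell$. Each point of $I_{n+1}$ lies in an interval $[a,a+M]\subseteq I_{n+1}$ with $a$ an integer. This interval contains a copy $[y,y+h]$, and $T$ occurs at $y$.
\end{proof}

Theorem~\ref{T:walk} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inv}]
We say that a map $f$ {\bf follows} a path $\gamma$ {\bf within} $\delta$ if $\|fu-\gamma\|\leq\delta$ for some embedding $u$ of $I$ into the domain of $f$. For a map $f$ on an interval, put
\[
\omega(f,\delta)=\sup\{|f(x)-f(y)|\mid|x-y|\leq\delta\},
\]
and note that $\omega(f,N\delta)\leq N\omega(f,\delta)$ for $N\in\N$. We use a deterministic criterion.

\begin{claim}\label{C:crit}
Let $X=\varprojlim\,(I_n,f_n)$, where $I_n=[0,k_n]$ and $k_n\to\infty$, and let $0<\delta_n\leq2$. Assume that, for all large $n$,
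\begin{enumerate}
\item[(A)] $\omega(f_{j,n},\delta_n)\leq2^{j-n}\delta_j$ for all $j\leq n$, and
\item[(B)] $f_n$ follows within $\delta_n$ every path in $I_n$ with at most $n$ monotone pieces.
\end{enumerate}
Then $X$ is saturated.
\end{claim}

Consider a finite sequence $k_1<\dots<k_n=k$. In case (b), the bonding maps are $1/2$-Lipschitz, and (A) holds if all $\delta_j$ equal $2$. In case (a), uniform continuity lets us choose recursively $\delta_n=\delta_n(k_1,\dots,k_n)\leq2$ so that (A) holds with probability at least $1-2^{-n}$.

In both cases, any given path $\gamma$ in $[0,k]$ is almost surely followed by $Y^k$ within $\delta_n/2$. In case (a), Wiener measure has full support. So, given the process up to time $2i$, the probability that $|Y^k(2i+1+t)-\gamma(t)|\leq\delta_n/2$ for all $t\in I$ is bounded below by a positive constant, and this event happens for some $i$. In case (b), $\gamma$ is within $1$ of a piecewise linear path in $[0,k]$ with no constant pieces and with vertex values in $\nu_k^{-1}\Z$. The chain follows the latter path exactly, since, by irreducibility, it almost surely performs every finite sequence of nearest neighbor moves.

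A path in $[0,k]$ with at most $n$ monotone pieces has variation at most $nk$. So it becomes $(nk+1)$-Lipschitz after composition with a homeomorphism of $I$. The $(nk+1)$-Lipschitz paths in $[0,k]$ have a finite $\delta_n/2$-net. It follows that (B) holds with probability at least $1-2^{-n}$ once $k_{n+1}$ exceeds a bound depending on $k_1,\dots,k_n$. Only finitely many increasing sequences end with $k$. Let $\Phi(k)>k$ exceed the bounds for all of them. The theorem now follows from the Borel--Cantelli lemma, Claim~\ref{C:crit} and Theorem~\ref{T:top}(i).

\begin{proof}[Proof of Claim~\ref{C:crit}]
Throughout, $m$ is large and $n\geq m$. By (B), there are embeddings $\sigma_n\colon I_n\to I_{n+1}$ with $\|f_n\sigma_n-\id\|\leq\delta_n$. Put $\sigma_{m,n}=\sigma_{n-1}\cdots\sigma_m$ and $\sigma_{m,m}=\id$. By (A),
\begin{equation}\label{E:cauchy}
\|f_{j,n+1}\sigma_{m,n+1}-f_{j,n}\sigma_{m,n}\|\leq2^{j-n}\delta_j\quad\hbox{for }j\leq n.
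\end{equation}
So the uniform limits $\lim_nf_{j,n}\sigma_{m,n}$ are the coordinates of a map $s_m\colon I_m\to X$, and $\|\pi_ms_m-\id\|\leq2\delta_m$. By Claim~\ref{C:straight}, there is a map $p_m\colon X\to I_m$ with a section $e_m$ such that $\|p_m-\pi_m\|\leq8\delta_m$. Then
\[
\|\pi_me_m-\id\|\leq8\delta_m\quad\hbox{and}\quad\|\pi_me_mp_m-\pi_m\|\leq16\delta_m.
\]
By (A), $\|\pi_je_mp_m-\pi_j\|\leq16\cdot2^{j-m}\delta_j$ for $j\leq m$. So the retractions $e_mp_m$ converge to the identity, which is (S1).

Let $\gamma$ be a path in $X$. Choose a piecewise linear path $g$ in $I_m$ within $\delta_m$ of $\pi_m\gamma$. Choose $n\geq m$ so that $g$, and hence $\sigma_{m,n}g$, has at most $n$ monotone pieces. By (B), there is an embedding $u\colon I\to I_{n+1}$ with $\|f_nu-\sigma_{m,n}g\|\leq\delta_n$. Consider the embedding $e=e_{n+1}u$ and, for $j\leq m$, the maps
\[
\pi_je,\qquad f_{j,n+1}u,\qquad f_{j,n}\sigma_{m,n}g,\qquad f_{j,m}g,\qquad\pi_j\gamma.
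\]
By (A) and \eqref{E:cauchy}, the consecutive distances in this list are at most $4$, $1$, $2$ and $1$ times $2^{j-m}\delta_j$. Hence $\|\pi_je-\pi_j\gamma\|\leq8\cdot2^{j-m}\delta_j$. Letting $m\to\infty$, we obtain (S2).
\end{proof}

Theorem~\ref{T:inv} is proved.
\end{proof}

\section{Further observations}

\subsection{The discrete model of Kiss and Solecki}\label{Su:KS}

Let $k_1=1$, and let $k_{n+1}$ be the first time at which $\Lambda_{k_n}(S_n/2)$ equals $k_n$. The conditional mean of $k_{n+1}$ is $4k_n^2$. So, almost surely, $k_{n+1}\leq4n^2k_n^2$ for large $n$, and hence $\lambda<\infty$.

We check that $K$ is then the continuum of \cite[Section 4.3, model 2]{KS}. After the change of variable $y=(x-1)/2$, that continuum is the quotient of the compact space
\[
P=\bigl\{(y_n)\bigm| y_n\in I_n\cap\tfrac12\Z\hbox{ and }y_n=f_n(\lfloor y_{n+1}\rfloor)\hbox{ for all }n\bigr\}
\]
by the relation $\sup_n|y_n-y_n'|\leq1/2$. For $y\in P$, we have $|y_n-f_n(y_{n+1})|\leq1/4$. So the formula $\theta(y)_j=\lim_nf_{j,n}(y_n)$ defines a map $\theta\colon P\to K$ with $|\theta(y)_j-y_j|\leq1/2$.

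Every point of $I_n\cap\frac12\Z$ is the $n$-th coordinate of a point of $P$. Since the $f_n$ are $1/2$-Lipschitz, the image of $\theta$ is dense, and so $\theta$ is onto. Further, $\theta(y)=\theta(y')$ exactly when $\Delta=\sup_n|y_n-y_n'|$ is finite. A finite $\Delta$ satisfies $\Delta\leq\frac12(\Delta+\frac12)$, that is, $\Delta\leq1/2$. Thus $\theta$ induces a homeomorphism of the quotient onto $K$.

By Theorem~\ref{T:walk}(ii), this continuum almost surely contains no pseudoarc. It was expected in \cite{KS} that the choice of the stopping procedure would not affect the basic properties of the model. Parts (ii) and (iii) of the theorem show that it does.

\subsection{The need for long walks}

The condition $\lambda=\infty$ does not suffice in Theorem~\ref{T:walk}(iv). For example, by the next proposition, the rule $k_1=2$, $k_{n+1}=k_n^3$ gives a continuum that contains all chainable continua but differs from $U$.

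\begin{proposition}\label{P:slow}
For every stopping rule, with probability $1$, if the series $\sum_n2^{-n}\log\log k_n$, taken over large $n$, converges, then $K$ does not satisfy {\rm(S1)}.
\end{proposition}

\begin{proof}
During $2N^2$ steps, a random walk moves distance $N$ from its initial position with probability at least $1/2$. So the probability that $|S_n([a,a+\lfloor N^2\log^2\ell\rfloor])|<N$ is at most $2\cdot2^{-(\log^2\ell)/2}$. As in the proof of Claim~\ref{C:dense}, almost surely, for large $n$, this happens for no integers $0\leq a\leq\ell$ and $1\leq N\leq3\ell$, where $\ell=k_{n+1}$.

Let $J\subseteq I_{n+1}$ be an interval with $f_n(J)\neq I_n$. Then $\frac12S_n(J)$ contains at most one multiple of $k_n$, so $|S_n(J)|\leq4|f_n(J)|$. Taking $N=\lfloor4|f_n(J)|\rfloor+1$, we get $|J|\leq N^2\log^2\ell+1$. Hence, for large $n$,
\begin{equation}\label{E:lower}
1+|J|\leq(1+|f_n(J)|)^2\log^3k_{n+1}.
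\end{equation}
For a subcontinuum $L$ of $K$, put $c_n(L)=2^{-n}\log(1+|\pi_n(L)|)$, and let $\eps_n=3\cdot2^{-n-1}\log\log k_{n+1}$. By Claim~\ref{C:mod} and \eqref{E:lower}, for large $n$ and all $L$,
\[
c_n(L)\leq c_{n+1}(L)+\eps_n,\qquad\hbox{and}\qquad c_{n+1}(L)\leq c_n(L)+\eps_n\ \hbox{ if }\pi_n(L)\neq I_n.
\]
The numbers $\tau_m=2^{-m}+\sum_{n\geq m}\eps_n$ tend to $0$, while $c_n(K)\to\lambda>0$. So $\tau_m<\inf_{n\geq m}c_n(K)$ for large $m$. For such $m$, the second inequality and induction show that $|\pi_m(L)|\leq1$ implies $c_n(L)\leq\tau_m$ for all $n\geq m$.

An arc $A\subseteq K$ is a finite union of such continua $L$. So $\limsup_nc_n(A)\leq\tau_m$ for all large $m$, that is, $c_n(A)\to0$. Fix one large $m$. The first inequality now gives $c_m(A)\leq\tau_m<c_m(K)$ for every arc $A$. Thus $\sup_A|\pi_m(A)|<k_m$, and (S1) fails.
\end{proof}

We have not determined where, between the rates in Proposition~\ref{P:slow} and Theorem~\ref{T:walk}(iv), the limit becomes $U$.

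\subsection{The pseudoarc inside $U$}

Although $U$ is not the pseudoarc, its typical subcontinuum is one. More precisely, pseudoarcs form a dense $G_\delta$ set in the space of subcontinua of $U$ with the Hausdorff metric. The set is $G_\delta$ by \cite{B51}. To see that it is dense, note that, by (S1), every subcontinuum of $U$ is close to an arc or a point. Each of these is a continuous image of the pseudoarc, so, by Theorem~\ref{T:top}(ii), it is close to a pseudoarc in $U$.

\begin{thebibliography}{99}

\bibitem{BK} A.\;Barto\v{s}, W.\;Kubi\'s, {\em Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

\bibitem{B51} R.\,H.\;Bing, {\em Concerning hereditarily indecomposable continua}, Pacific J. Math. 1 (1951), 43--51.

\bibitem{B} R.\,H.\;Bing, {\em The pseudo-arc}, in {\em Summary of Lectures and Seminars}, Summer Institute on Set Theoretic Topology, Madison 1955, revised 1958, pp.\;72--74.

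\bibitem{CC} J.\;Casse, N.\;Curien, {\em Iterated Brownian motion ad libitum is not the pseudo-arc}, Confluentes Math. 13 (2021), 35--42.

\bibitem{ER} P.\;Erd\H{o}s, A.\;R\'enyi, {\em Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. 14 (1963), 295--315.

\bibitem{IS} T.\;Irwin, S.\;Solecki, {\em Projective Fra\"{\i}ss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{KS} V.\;Kiss, S.\;Solecki, {\em Random continuum and Brownian motion}, arXiv:2004.01367.

\bibitem{KK} W.\;Kubi\'s, A.\;Kwiatkowska, {\em The Lelek fan and the Poulsen simplex as Fra\"{\i}ss\'e limits}, arXiv:1512.09252.

\bibitem{MP} M.\,M.\;Marsh, J.\,R.\;Prajs, {\em Internally $\mathcal K$-like spaces and internal inverse limits}, Topology Appl. 164 (2014), 235--241.

\bibitem{M} J.\;Mioduszewski, {\em Mappings of inverse limits}, Colloq. Math. 10 (1963), 39--44.

\bibitem{N} S.\,B.\;Nadler, {\em Continuum Theory. An Introduction}, Marcel Dekker, 1992.

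\bibitem{S} R.\,M.\;Schori, {\em A universal snake-like continuum}, Proc. Amer. Math. Soc. 16 (1965), 1313--1316.

\end{thebibliography}

\end{document}
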